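\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\KGl}{\mathrm{KGl}}
\newcommand{\univ}{\mathrm{univ}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isomto}{\overset{\sim}{\rightarrow}}
\newcommand{\link}[2]{\ \overset{#1}{\underset{#2}{\rightleftarrows}}\ }
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
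\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized isomorphisms by induction]
{A Short Proof of the Modular Description of Kausz's Compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we prove, by a short induction on $n$, the theorem of Kausz
\cite[5.5]{K1} on the compactification $\KGl_n$ of the general linear group.
The scheme $\KGl_n$ arises from $\Pp^{n^2}_{\Z}$ by a sequence of blow-ups
with determinantal centres. The theorem says that its points with values in an
arbitrary scheme $S$ are the ``generalized isomorphisms'' from $\Oo_S^n$ to
itself. These are certain chains
$$
\Oo_S^n=\E_0\rightleftarrows\E_1\rightleftarrows\dots\rightleftarrows\E_n
\isomto
\F_n\rightleftarrows\dots\rightleftarrows\F_1\rightleftarrows\F_0=\Oo_S^n
$$
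of vector bundles of rank $n$. It is through this description that $\KGl_n$
enters the degeneration theory of moduli of vector bundles on curves
(cf.\ \cite{K3}).

Let me recall the original proof, which occupies sections 4--7 of \cite{K1}
and is the only one known to me. An explicit atlas is computed on each of the
intermediate blow-ups, and the charts of $\KGl_n$ are related to a toric scheme
whose functor of points is determined. Generalized isomorphisms are shown to
admit local diagonalizations, which are unique for a given order of the pivots.
In order to decide which chart a given chain belongs to, one has to recognize
all $n$ pivots at once. This is done by constructing exterior powers of
generalized isomorphisms and by an argument with valuation rings.

Later work has shed light on $\KGl_n$ from other sides. Martens and Thaddeus
\cite{MT} start from the blow-up construction and show that $\KGl_n$ also
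solves a different moduli problem, that of framed bundles on chains of lines.
Huruguen \cite{H} and Fang and Wu \cite{FW} construct compactifications of
$\Gl_n$ by blowing up a Grassmannian, and the latter identify theirs with
$\KGl_n$. Abe \cite{A} studies a symplectic analogue of generalized
isomorphisms.

Our proof uses only the first pivot. This pivot is an entry of a composite of
arrows in the chain, so no minors are needed to recognize it. We show:
\begin{enumerate}
\item
Where a given entry is the pivot, $\KGl_n$ is the product of $\Aa^{2n-2}$ with
a line bundle over an open subset of $\KGl_{n-1}$ (cf.\ \ref{recursion}).
\item
Where the same entry is the pivot, the functor of generalized isomorphisms of
rank $n$ is obtained from that of rank $n-1$ in exactly the same way
(cf.\ \ref{splitting}).
\end{enumerate}
The theorem in rank $n-1$ then gives the theorem in rank $n$. The atlases, the
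toric scheme, the exterior powers, the diagonalizations and the valuative
argument all become unnecessary. So does the separate verification that the
universal chain is a generalized isomorphism. We obtain the full statement,
over $\Z$ and for all schemes $S$, and we use no result of \cite{K1}.

Two ingredients are borrowed. The passage to a Schur complement is the
classical tool for complete collineations (cf.\ \cite{V}, \cite{L}), and it
also underlies the charts in \cite{K1}. The decomposition of a chain into a
line and a complement occurs as a step in the proof of \cite[7.3]{K1}. What I
add is that this step is reversible and matches the first blow-up, so that one
can apply induction to the theorem itself. I also restate Kausz's image
conditions (cf.\ \ref{generation}) in a form which makes the remaining
verifications short.

Sections \ref{construction} and \ref{bf&gi} recall the two sides of the
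theorem, which is stated as \ref{main}. Assertion (1) is proved in section
\ref{construction} and assertion (2) in section \ref{line}. The induction is
carried out in section \ref{proof}.

\section{An elementary example}

The case $n=2$ already shows the mechanism. Nothing in this section is used
later.

The scheme $\KGl_2$ is the blow-up of $\Pp^4=\{(x_{00}:x)\}$, where $x$ is a
$2\times2$ matrix, along the point $x=0$ and the surface $x_{00}=\det x=0$.
On the chart $x_{11}=1$ we have the coordinates $x_{21}$, $x_{12}$, $x_{00}$
and $d=\det x$, and the centre is given by $x_{00}=d=0$. Blowing it up means
writing $(x_{00},d)=(sa,sb)$, where $(a:b)$ is a point of $\Pp^1=\KGl_1$.

For $x_{21}=x_{12}=0$, the corresponding generalized isomorphism is
$$
\E_0\link{(1,1)}{(a,a)}\E_1\link{(1,s)}{(s,1)}\E_2=
\F_2\link{(1,b)}{(b,1)}\F_1\link{(1,1)}{(1,1)}\F_0\ ,
$$
where a pair stands for a diagonal matrix. The composite of the upper arrows is
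$x$. Now discard the first coordinate, on which all upper arrows are the
identity, and omit the second and the fourth link. What remains is the
generalized isomorphism of rank one which belongs to $(a:b)$. The omitted links
only record the number $s$. Thus the chain, like the point of the blow-up,
amounts to a point of $\KGl_1$ together with $s$.

\section{Notations}
\label{notation}

We shall use the following conventions and standard facts.

\begin{itemize}
\item
$\E[p]$ is the fibre of a sheaf $\E$ at a point $p$, and $V(s)$ is the zero
scheme of a section $s$ of an invertible sheaf.
\item
A prime marks an object belonging to rank $n-1$.
\item
For a column $y$ and a row $z$ of length $n-1$ we put
$$
u_y:=\begin{bmatrix}1&0\\ y&\mathbb{I}_{n-1}\end{bmatrix},\qquad
v_z:=\begin{bmatrix}1&z\\ 0&\mathbb{I}_{n-1}\end{bmatrix}.
$$
An $n\times n$ matrix with upper left entry $1$ can be written uniquely as
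$u_y\diag(1,D)v_z$. Its minors of size $r+1$ generate the same ideal as the
minors of size $r$ of $D$.
\item
Blow-ups, proper transforms and finite unions of closed subschemes commute with
flat base change.
\item
The blow-up of $\Aa^m$ at the origin is the total space of
$\Oo_{\Pp^{m-1}}(-1)$, and the exceptional divisor is the zero section. The
proper transform of the cone defined by a homogeneous ideal is the preimage of
the subscheme of $\Pp^{m-1}$ defined by that ideal.
\end{itemize}

\section{Construction of the compactification}
\label{construction}

For $n\geq0$ let $P_n:=\Proj\Z[x_{00},\,x_{ij}\ (1\leq i,j\leq n)]$, and let
$x$ be the matrix $(x_{ij})$. For $0\leq r\leq n-1$ we consider two closed
subschemes of $X^{(0)}:=P_n$. The first, $Y_r^{(0)}$, is cut out by the minors
of size $r+1$ of $x$. The second, $Z_r^{(0)}$, is cut out by $x_{00}$ and the
minors of size $n-r+1$.

For $1\leq k\leq n$ let $X^{(k)}$ be the blow-up of $X^{(k-1)}$ along
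$Y_{k-1}^{(k-1)}\cup Z_{n-k}^{(k-1)}$. Let $Y_{k-1}^{(k)}$ and $Z_{n-k}^{(k)}$
be the preimages of these two subschemes, and let the other $Y_r^{(k)}$,
$Z_r^{(k)}$ be the proper transforms of $Y_r^{(k-1)}$,
$Z_r^{(k-1)}$.\footnote{The wording in \cite{K1} is ``complete transform''.
The equations in \cite[4.1]{K1} and the restatement in \cite[\S3]{K2} show that
the proper transform is meant.} Then
$$
\KGl_n:=X^{(n)},\qquad Y_r:=Y_r^{(n)},\qquad Z_r:=Z_r^{(n)} .
$$
In particular $\KGl_0=\Spec\Z$. No centre meets $\Gl_n$, so $\KGl_n$ is
integral and contains $\Gl_n$ as a dense open subset. We keep the names
$\Oo(1)$, $x_{00}$, $x$ for the pull-backs from $P_n$.

Let $n\geq1$. The subschemes $Y_0^{(0)}$ and $Z_{n-1}^{(0)}$ are disjoint, and
the first is the base scheme of the rational map $(x_{ij})$ to $\Pp^{n^2-1}$.
This map therefore gives a morphism $\rho:\KGl_n\to\Pp^{n^2-1}$, which factors
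through $X^{(1)}$. For $1\leq a,b\leq n$ we define open subsets of $\KGl_n$ by
$$
U^1_{ab}:=\{x_{ab}\neq0\},\qquad
U^2_{ab}:=\{x_{00}\neq0\}\cap\{\rho_{ab}\neq0\},
$$
where $\rho_{ab}$ is the $(a,b)$-th homogeneous coordinate of $\rho$. They
cover $\KGl_n$. The construction is symmetric under permutations of the rows
and of the columns of $x$, so it suffices to describe them for $a=b=1$.

For $\eps\in\{1,2\}$ let $W^\eps$ be the following scheme over
$P_{n-1}=\{(x'_{00}:x')\}$. Its points with values in a $P_{n-1}$-scheme $S$
are the tuples $(y,z,t,s)$, where $y$ is a column and $z$ a row of $n-1$
functions on $S$, where $t\in\Gamma(S,\Oo)$ and $s\in\Gamma(S,\Oo(-1))$, and
where
$$
t=1\quad\text{if }\eps=1,\qquad\qquad sx'_{00}=1\quad\text{if }\eps=2 .
$$
Thus $W^1$ is the product of $\Aa^{2n-2}$ with the total space of $\Oo(-1)$,
and $W^2=\Aa^{2n-1}\times\{x'_{00}\neq0\}$. Both are flat over $P_{n-1}$. The
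same holds for their subschemes $V(t)$ and $V(s)$, which may be empty.

\begin{proposition}
\label{recursion}
There is an isomorphism $U^\eps_{11}\cong W^\eps\times_{P_{n-1}}\KGl_{n-1}$
under which
\begin{gather}
\label{matrix}
(x_{00}:x)=\bigl(sx'_{00}\ :\ t\,u_y\diag(1,sx')\,v_z\bigr),\\
\label{divisors}
Y_0=V(t),\qquad Z_{n-1}=V(s),\qquad
Y_{i+1}=Y'_i,\quad Z_i=Z'_i\quad(0\leq i\leq n-2).
\end{gather}
Here $Y'_i$ and $Z'_i$ are pulled back from $\KGl_{n-1}$.
\end{proposition}

\begin{proof}
We first prove the same statement with $X^{(1)}$ and $P_{n-1}$, and their
subschemes, in place of $\KGl_n$ and $\KGl_{n-1}$.

Let $\eps=1$. On the chart $x_{11}=1$ of $P_n$ write $x=u_y\diag(1,D)v_z$. The
chart is the product of $\Aa^{2n-2}$ with the affine space with coordinates
$(x_{00},D)$, which is the cone over $P_{n-1}$. By section \ref{notation},
$Y_0^{(0)}$ is empty here and $Z_{n-1}^{(0)}$ is given by the vertex, while
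$Y_{i+1}^{(0)}$ and $Z_i^{(0)}$ are given by the cones over ${Y'_i}^{(0)}$ and
${Z'_i}^{(0)}$. Blowing up the vertex gives $W^1$, with
$(x_{00},D)=(sx'_{00},sx')$, and the subschemes are as claimed.

Let $\eps=2$. On the chart $x_{00}=1$ of $P_n$ all $Z_r^{(0)}$ are empty and
$Y_0^{(0)}$ is the origin. The part $\rho_{11}\neq0$ of its blow-up is the
affine space with coordinates $(y,z,t,D)$, where $x=t\,u_y\diag(1,D)v_z$. The
exceptional divisor is $V(t)$, and $Y^{(1)}_{i+1}$ is cut out by the minors of
size $i+1$ of $D$. Putting $D=x'/x'_{00}=sx'$ identifies this space with $W^2$.
On $W^2$ the subscheme $V(s)$ and the preimages of the ${Z'_i}^{(0)}$ are
empty, as required.

Now we use flat base change along $W^\eps\to P_{n-1}$. Suppose that for some
$k$ with $1\leq k\leq n-1$ the statement holds for $X^{(k)}$ and
${X'}^{(k-1)}$. Then the next centre $Y_k^{(k)}\cup Z_{n-1-k}^{(k)}$ is the
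preimage of the next centre ${Y'}_{k-1}^{(k-1)}\cup{Z'}_{n-1-k}^{(k-1)}$ in
rank $n-1$. Hence the new blow-up and the new $Y_{i+1}$, $Z_i$ are again pulled
back from rank $n-1$. Since $V(t)$ and $V(s)$ are flat over ${X'}^{(k-1)}$,
their proper transforms are their preimages. So the statement holds for
$X^{(k+1)}$ and ${X'}^{(k)}$.
\end{proof}

\begin{corollary}
\label{cartier}
The $Y_i$ and $Z_i$ are effective Cartier divisors, and the divisor of $x_{00}$
is $Z_0+\dots+Z_{n-1}$.
\end{corollary}

\begin{proof}
Use \eqref{matrix}, \eqref{divisors} and induction on $n$.
\end{proof}

\section{bf-morphisms and generalized isomorphisms}
\label{bf&gi}

The two definitions below are those of \cite[5.1--5.3]{K1}.

\begin{definition}
Let $\E$, $\F$ be locally free sheaves of rank $n$ on a scheme $S$. A
{\em bf-morphism $g$ of rank $r$} from $\E$ to $\F$ consists of an invertible
sheaf $\M$, a section $\mu$ of $\M$ and morphisms
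$$
g^\sharp:\E\to\F,\qquad g^\flat:\F\to\M\otimes\E
$$
such that both composites are multiplication by $\mu$, and such that at each
zero $p$ of $\mu$ the maps $g^\sharp[p]$ and $g^\flat[p]$ have ranks $r$ and
$n-r$.
\end{definition}

At a zero of $\mu$ the kernel of either map is then the image of the other.
This exactness is how the condition on the rank of $g^\flat$ is expressed in
\cite{K1}. At all other points both maps are bijective. Here and below we
disregard twists by invertible sheaves when speaking of kernels and images.

\begin{definition}
\label{gi}
A {\em generalized isomorphism} $\Phi$ of rank $n$ over $S$ consists of locally
free sheaves $\E_i$, $\F_i$ $(0\leq i\leq n)$ of rank $n$ with
$\E_0=\F_0=\Oo_S^n$, an isomorphism $\E_n\isomto\F_n$ and, for
$0\leq i\leq n-1$, bf-morphisms of rank $i$
$$
g_i=(\M_i,\mu_i,g_i^\sharp,g_i^\flat)\text{ from $\E_{i+1}$ to $\E_i$},\qquad
h_i=(\Ll_i,\lambda_i,h_i^\sharp,h_i^\flat)\text{ from $\F_{i+1}$ to $\F_i$}.
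$$
An unnamed arrow between two of these sheaves is the composite of the arrows
which lead from one to the other. At each point $p\in S$ we require:
\begin{enumerate}
\item
If $\mu_i(p)=0$, then $\E_0[p]\to\E_{i+1}[p]$ has the same image as
$g_i^\flat[p]$, and $\E_n[p]\to\E_i[p]$ has the same image as $g_i^\sharp[p]$.
The same holds with $\lambda_i$, $\F$, $h_i$ in place of $\mu_i$, $\E$, $g_i$.
\item
The map $\E_n[p]\to\E_0[p]\oplus\F_0[p]$ is injective.
\end{enumerate}
An {\em equivalence} of two generalized isomorphisms is a system of
isomorphisms between their sheaves $\E_i,\F_i,\M_i,\Ll_i$ which respects all
sections and arrows and is the identity on $\E_0$ and $\F_0$.
\end{definition}

We put $\M:=\bigotimes\M_i$ and $\mu:=\bigotimes\mu_i$. We write $x(\Phi)$ for
the composite $\E_0\to\M\otimes\F_0$ of all arrows from left to right.

\begin{lemma}
\label{generation}
In definition \ref{gi}, condition {\rm(1)} may be replaced by
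\begin{enumerate}
\item[$(1')$]
Each $\E_i[p]$ is spanned by the images of $\E_0[p]$ and $\E_n[p]$, and each
$\F_i[p]$ is spanned by the images of $\F_0[p]$ and $\F_n[p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat the $\E_i$. Let $B_i$ and $C_i$ be the images of
$\E_0[p]$ and $\E_n[p]$ in $\E_i[p]$. We have
$$
g_i^\flat B_i=B_{i+1},\quad g_i^\sharp C_{i+1}=C_i,\quad
g_i^\flat C_i=\mu_i(p)C_{i+1},\quad g_i^\sharp B_{i+1}=\mu_i(p)B_i .
$$
If $(1')$ holds and $\mu_i(p)=0$, these formulas give $\im g_i^\flat=B_{i+1}$
and $\im g_i^\sharp=C_i$, which is (1).

Conversely, assume (1). Then $\E_{i+1}[p]=\im g_i^\flat+C_{i+1}$. Indeed,
either $g_i^\flat$ is onto, or $\im g_i^\flat=\ker g_i^\sharp$ and $C_{i+1}$
maps onto $\im g_i^\sharp$. So $\E_i[p]=B_i+C_i$ implies
$\E_{i+1}[p]=B_{i+1}+C_{i+1}$, and $(1')$ follows by induction on $i$.
\end{proof}

Next we recall the universal object. Let $K$ be the function field of $\KGl_n$
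and let $\varphi:=x/x_{00}\in\Gl_n(K)$. Starting from $E_0=F_0=\Oo^n$, define
subsheaves of the constant sheaf $K^n$ by
\begin{equation}
\label{lattices}
\begin{aligned}
E_n&:=E_0\cap\varphi^{-1}F_0, & E_i&:=E_n+\Oo(-Z_0-\dots-Z_{i-1})E_0,\\
F_n&:=\varphi E_n, & F_i&:=F_n+\Oo(-Y_0-\dots-Y_{i-1})F_0
\end{aligned}
\end{equation}
for $1\leq i\leq n-1$. The tuple $\Phi_\univ$ consists of these sheaves, the
pairs $(\M_i,\mu_i)=(\Oo(Z_i),1)$ and $(\Ll_i,\lambda_i)=(\Oo(Y_i),1)$, the
isomorphism $\varphi:E_n\isomto F_n$, and inclusions as arrows. That it is a
generalized isomorphism will be part of the theorem. By corollary
\ref{cartier}, its triple $(\M,\mu,x(\Phi_\univ))$ is $(\Oo(1),x_{00},x)$.

\begin{lemma}
\label{generic}
Let $\Phi$ be a generalized isomorphism over a nonempty open subset $U$ of
$\KGl_n$. Assume that $V(\lambda_i)=Y_i\cap U$ and $V(\mu_i)=Z_i\cap U$ for all
$i$, and that $x(\Phi)/\mu=\varphi$. Then $\Phi_\univ|_U$ is a generalized
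isomorphism equivalent to $\Phi$.
\end{lemma}

\begin{proof}
Identify $(\M_i,\mu_i)$ with $(\Oo(Z_i),1)$ and $(\Ll_i,\lambda_i)$ with
$(\Oo(Y_i),1)$. The arrows $g_i^\sharp$, $h_i^\sharp$ are generically
bijective, so they make the $\E_i$ and $\F_i$ subsheaves of $\Oo_U^n$. The
arrows $g_i^\flat$, $h_i^\flat$ then become inclusions, and $\E_n\isomto\F_n$
is induced by $\varphi$. By (2), $\E_n$ is a subbundle of $\E_0\oplus\F_0$, and
its generic fibre is the graph of $\varphi$. The quotient is torsion free, so
$\E_n=\E_0\cap\varphi^{-1}\F_0$. The other formulas in \eqref{lattices} follow
from $(1')$ and Nakayama's lemma.
\end{proof}

\begin{theorem}[Kausz]
\label{main}
The tuple $\Phi_\univ$ is a generalized isomorphism. For every scheme $S$ and
every generalized isomorphism $\Phi$ of rank $n$ over $S$ there is exactly one
pair consisting of a morphism $f:S\to\KGl_n$ and an equivalence
$\Phi\isomto f^*\Phi_\univ$. In particular, $(\KGl_n,\Phi_\univ)$ represents
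the functor of equivalence classes of generalized isomorphisms of rank $n$.
\end{theorem}

We prove this in section \ref{proof}.

\section{Splitting off a line}
\label{line}

Let $\Phi$ be a generalized isomorphism of rank $n\geq1$ over $S$. Since $h_0$
has rank $0$, the arrow $h_0^\flat:\F_0\to\Ll_0\otimes\F_1$ is an isomorphism.
Hence we may view the composite
$$
\xi:\ \E_0\longrightarrow\M\otimes\F_1\cong\M\otimes\Ll_0^\vee\otimes\F_0
$$
as a matrix of sections $\xi_{ab}$ of $\M\otimes\Ll_0^\vee$. We have
$x(\Phi)=\lambda_0\xi$.

\begin{lemma}
\label{pivot}
The sections $\lambda_0$ and $\mu$ have no common zero, and the sections
$\xi_{ab}$ have no common zero.
\end{lemma}

\begin{proof}
Let $p\in S$. If $\lambda_0(p)=0$, then $h_0^\sharp[p]=0$. By (2) the map
$\E_n[p]\to\E_0[p]$ is injective, so every $g_i^\sharp[p]$ is bijective and
$\mu(p)\neq0$.

Let $B$ be the image of $\E_0[p]$ in $\E_n[p]$. We have to show that $B$ has
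nonzero image in $\F_1[p]$. Suppose first that $\mu(p)=0$, and let $i$ be
maximal with $\mu_i(p)=0$. By (1), $\dim B=n-i>0$. The composite
$\E_0\to\E_n\to\E_0$ is $\mu$, so $B$ maps to zero in $\E_0[p]$. By (2) it
injects into $\F_0[p]$, hence into $\F_1[p]$.

Suppose now that $\mu(p)\neq0$, so that $B=\E_n[p]$. Let $j\geq1$ be minimal
with $\lambda_j(p)=0$, and let $j=n$ if there is no such index. By (1), the
image of $B$ in $\F_1[p]\cong\F_j[p]$ has dimension $j>0$.
\end{proof}

\begin{definition}
We say that $\Phi$ has {\em type} $(a,b,1)$ if $\xi_{ab}$ and $\lambda_0$
vanish nowhere, and type $(a,b,2)$ if $\xi_{ab}$ and $\mu$ vanish nowhere.

An {\em $\eps$-datum} over $S$ is a tuple $\Delta=(y,z,t,s,\Phi')$. Here $y$ is
a column and $z$ a row of $n-1$ functions, $t$ is a function, $\Phi'$ is a
generalized isomorphism of rank $n-1$, and $s$ is a section of $(\M')^\vee$. We
require $t=1$ if $\eps=1$, and $s\mu'=1$ if $\eps=2$. An {\em equivalence} of
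two data with the same $y,z,t$ is an equivalence of their $\Phi'$ which
respects $s$.
\end{definition}

To a datum $\Delta$ we attach a chain $\Phi(\Delta)$ of rank $n$. In this
construction $i$ runs from $0$ to $n-2$, and $j$ from $0$ to $n$. Put
\begin{align*}
(\M_i,\mu_i)&:=(\M'_i,\mu'_i), & (\M_{n-1},\mu_{n-1})&:=((\M')^\vee,s),\\
(\Ll_{i+1},\lambda_{i+1})&:=(\Ll'_i,\lambda'_i), & (\Ll_0,\lambda_0)&:=(\Oo,t).
\end{align*}
Let $\Nn_j:=(\M_0\otimes\dots\otimes\M_{j-1})^\vee$, so that
$\Nn_0=\Nn_n=\Oo$. With $\E'_n:=\E'_{n-1}$ and $\F'_{-1}:=\F'_0$ we set
$$
\E_j:=\Nn_j\oplus\E'_j,\qquad\F_j:=\Oo\oplus\F'_{j-1}.
$$
The isomorphism $\E_n\isomto\F_n$ is the sum of $1$ and the isomorphism
$\E'_{n-1}\isomto\F'_{n-1}$. The other arrows are
\begin{equation}
\label{arrows}
\begin{aligned}
g_i^\sharp&:=\mu_i\oplus(g'_i)^\sharp, & g_i^\flat&:=1\oplus(g'_i)^\flat,\\
g_{n-1}^\sharp&:=s\oplus1, & g_{n-1}^\flat&:=1\oplus s,\\
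h_{i+1}^\sharp&:=1\oplus(h'_i)^\sharp,\qquad &
h_{i+1}^\flat&:=\lambda_{i+1}\oplus(h'_i)^\flat,\\
h_0^\sharp&:=t\oplus t, & h_0^\flat&:=1\oplus1.
\end{aligned}
\end{equation}
Finally, we identify the two ends with $\Oo^n$ by means of $v_z:\Oo^n\to\E_0$
and $u_y:\F_0\to\Oo^n$. For $\Phi=\Phi(\Delta)$ we then have
\begin{equation}
\label{modular matrix}
\M=\Oo,\qquad\mu=s\mu',\qquad
\xi=u_y\diag\bigl(1,s\,x(\Phi')\bigr)v_z,\qquad x(\Phi)=t\xi .
\end{equation}

\begin{proposition}
\label{splitting}
The construction $\Delta\mapsto\Phi(\Delta)$, which commutes with pull-back, is
an equivalence from the groupoid of $\eps$-data over $S$ to the groupoid of
generalized isomorphisms of type $(1,1,\eps)$ over $S$.
\end{proposition}

\begin{proof}
1. The construction makes sense for any system $\Phi'$ of sheaves, sections and
arrows of the right shape. We claim that $\Phi(\Delta)$ satisfies the axioms of
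a generalized isomorphism if and only if $\Phi'$ does.

Clearly $g_{n-1}$ and $h_0$ are bf-morphisms of ranks $n-1$ and $0$. The first
summands of $g_i$ and $h_{i+1}$ are bf-morphisms of ranks $0$ and $1$. So $g_i$
and $h_{i+1}$ are bf-morphisms of ranks $i$ and $i+1$ exactly when $g'_i$ and
$h'_i$ are bf-morphisms of rank $i$.

Condition $(1')$ can be tested on each summand. It holds on the first, because
there the $g_j^\flat$, and the $h_j^\sharp$ with $j\geq1$, are identities. On
the second summand it is condition $(1')$ for $\Phi'$, because there
$g_{n-1}^\sharp$ and $h_0^\flat$ are identities.

As for (2), at each point one of $s\mu'$ and $t$ is nonzero. Where $s\mu'\neq0$,
both $\E_n\to\E_0$ and $\E'_{n-1}\to\E'_0$ are bijective, so (2) holds for both
chains. Where $t\neq0$, the first summand of $\E_n$ injects into $\F_0$, and on
the second summand (2) is condition (2) for $\Phi'$. This proves the claim. By
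\eqref{modular matrix}, $\Phi(\Delta)$ has type $(1,1,\eps)$.

2. Let $\Phi$ be of type $(1,1,\eps)$. The section $\xi_{11}$ is an isomorphism
$\Ll_0\isomto\M$. We trivialize these two sheaves by $\lambda_0$ if $\eps=1$,
and by $\mu$ if $\eps=2$. Then $t:=\lambda_0$ is a function, and
$s:=\mu_{n-1}$ is a section of
$\M_{n-1}=(\M_0\otimes\dots\otimes\M_{n-2})^\vee$. We identify $\F_1$ with
$\F_0$ by $h_0^\flat$, so that $h_0^\sharp=t$. Since now $\xi_{11}=1$, we have
$\xi=u_y\diag(1,D)v_z$ for unique $y,z,D$. After changing the frames of $\E_0$
and $\F_0$ by $v_z$ and $u_y$, we may assume that $\xi=\diag(1,D)$.

Let $\V$ be one of the sheaves $\E_0,\dots,\E_n,\F_n,\dots,\F_1$. Put
$\Nn:=\Nn_j$ if $\V=\E_j$, and $\Nn:=\Oo$ otherwise. Following the arrows from
left to right, the first basis vector of $\E_0$ and the first coordinate of
$\F_1$ give morphisms
$$
\Nn\overset{\iota}{\longrightarrow}\V\overset{\pi}{\longrightarrow}\Nn
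\qquad\text{with}\qquad\pi\iota=\xi_{11}=1 .
$$
Thus $\V=\Nn\oplus\ker\pi$. For $\E_0$ and $\F_1$ this is the standard
decomposition $\Oo\oplus\Oo^{n-1}$.

Let $\alpha:\V\to\tilde\V$ be an arrow pointing to the right, let $\beta$ be
the opposite arrow, and let $\nu$ be the section by which both composites
multiply. By definition $\alpha\iota=\tilde\iota$ and $\tilde\pi\alpha=\pi$.
Hence
$$
\beta\tilde\iota=\beta\alpha\iota=\nu\iota,\qquad
\pi\beta=\tilde\pi\alpha\beta=\nu\tilde\pi .
$$
So both arrows respect the decompositions, and on the first summands they are
$1$ and $\nu$, as in \eqref{arrows}.

At a zero of $s$ the map $g_{n-1}^\sharp$ has rank $n-1$ and kills the first
summand. It is therefore an isomorphism on the second summands, over all of
$S$. If we identify these by it, then $g_{n-1}^\sharp=s\oplus1$ and
$g_{n-1}^\flat=1\oplus s$. The second summands of the remaining links form a
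system $\Phi'$ with $\Phi\cong\Phi(y,z,t,s,\Phi')$. By step 1, $\Phi'$ is a
generalized isomorphism.

3. Step 2 involves no choices, and applied to $\Phi(\Delta)$ it returns
$\Delta$. Indeed, an equivalence of generalized isomorphisms preserves
$\lambda_0$, $\mu$ and $\xi$. It therefore preserves the trivializations, the
elements $y,z,t,s$ and the maps $\iota,\pi$, and so induces an equivalence of
the data. Thus step 2 defines a functor which is quasi-inverse to
$\Delta\mapsto\Phi(\Delta)$.
\end{proof}

\section{Proof of theorem \ref{main}}
\label{proof}

We argue by induction on $n$. For $n=0$ there is a single generalized
isomorphism, it has no automorphism except the identity, and
$\KGl_0=\Spec\Z$. Let $n\geq1$, and assume the theorem in rank $n-1$.

Let $U:=U^\eps_{11}$. By proposition \ref{recursion}, a morphism $S\to U$ is a
morphism $f':S\to\KGl_{n-1}$ together with a tuple $(y,z,t,s)$ as in the
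definition of $W^\eps$. Recall that on $\KGl_{n-1}$ we have
$$
(\Oo(1),x'_{00},x')=(\M',\mu',x(\Phi'_\univ)).
$$
So $\Delta_U:=(y,z,t,s,\Phi'_\univ)$ is an $\eps$-datum over $U$. By the
induction hypothesis, every $\eps$-datum over a scheme $S$ is a pull-back of
$\Delta_U$, by a unique morphism and a unique equivalence. By proposition
\ref{splitting}, $\Phi(\Delta_U)$ is universal in the same sense for
generalized isomorphisms of type $(1,1,\eps)$.

By \eqref{divisors}, the sections $\lambda_i$ and $\mu_i$ of $\Phi(\Delta_U)$
cut out $Y_i$ and $Z_i$. Comparing \eqref{matrix} with \eqref{modular matrix}
gives $x(\Phi(\Delta_U))/\mu=\varphi$. By lemma \ref{generic},
$\Phi(\Delta_U)$ is equivalent to $\Phi_\univ|_U$. Permuting rows and columns,
we conclude that $\Phi_\univ$ is a generalized isomorphism, and that for all
$a,b,\eps$:
\begin{enumerate}
\item[$(*)$]
If $\Phi$ has type $(a,b,\eps)$ over $S$, there is exactly one pair consisting
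of a morphism $f:S\to U^\eps_{ab}$ and an equivalence
$\Phi\isomto f^*\Phi_\univ$.
\end{enumerate}

Moreover, $U^\eps_{ab}$ is the largest open set on which $\Phi_\univ$ has type
$(a,b,\eps)$. For $\eps=1$ this follows from $x_{ab}=\lambda_0\xi_{ab}$. For
$\eps=2$ it follows from $x_{00}=\mu$ and the fact that $\xi$, which vanishes
nowhere by lemma \ref{pivot}, defines a morphism to $\Pp^{n^2-1}$. This
morphism agrees with $\rho$ on $\Gl_n$, and hence everywhere. Consequently, if
$f:S\to\KGl_n$ is any morphism such that $f^*\Phi_\univ$ has type
$(a,b,\eps)$, then $f$ factors through $U^\eps_{ab}$. So $(*)$ remains true
with $\KGl_n$ in place of $U^\eps_{ab}$.

Finally, let $\Phi$ be an arbitrary generalized isomorphism of rank $n$ over
$S$. By lemma \ref{pivot}, $S$ is covered by open sets on each of which $\Phi$
has one of the types $(a,b,\eps)$. On each of them, and on each intersection of
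two of them, there is exactly one pair consisting of a morphism $f$ to $\KGl_n$
and an equivalence of $\Phi$ with $f^*\Phi_\univ$. These pairs therefore glue
to a unique pair on $S$. \qed

\begin{thebibliography}{FW}

\bibitem[A]{A}
T. Abe, {\em Compactification of the symplectic group via generalized
symplectic isomorphisms}, RIMS K\^oky\^uroku Bessatsu B9 (2008), 1--50.

\bibitem[FW]{FW}
H. Fang and X. Wu, {\em Canonical blow-ups of Grassmannians I: How canonical is
a Kausz compactification?}, arXiv:2411.10763.

\bibitem[H]{H}
M. Huruguen, {\em Log homogeneous compactifications of some classical groups},
Doc. Math. 20 (2015), 1--35.

\bibitem[K1]{K1}
I. Kausz, {\em A modular compactification of the general linear group},
Doc. Math. 5 (2000), 553--594; arXiv:math/9910166.

\bibitem[K2]{K2}
I. Kausz, {\em Global sections of line bundles on a wonderful compactification
of the general linear group}, arXiv:math/0305033.

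\bibitem[K3]{K3}
I. Kausz, {\em A Gieseker type degeneration of moduli stacks of vector bundles
on curves}, arXiv:math/0201197.

\bibitem[L]{L}
D. Laksov, {\em The geometry of complete linear maps}, Ark. Mat. 26 (1988),
231--263.

\bibitem[MT]{MT}
J. Martens and M. Thaddeus, {\em Compactifications of reductive groups as
moduli stacks of bundles}, Compos. Math. 152 (2016), 62--98; arXiv:1105.4830.

\bibitem[V]{V}
I. Vainsencher, {\em Complete collineations and blowing up determinantal
ideals}, Math. Ann. 267 (1984), 417--432.

\end{thebibliography}

\end{document}
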